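# Isolas of collisionally inhomogeneous Bose–Einstein condensates in double-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quasi-one-dimensional condensate in a symmetric double well, with an interaction coefficient that changes by an amount $\varepsilon$ across the barrier. Two-mode theory and numerical continuation have indicated that the inhomogeneity creates a saddle-node pair of branches whose turning point escapes to infinity as $\varepsilon\to1$. We prove that the full Gross–Pitaevskii equation behaves differently. For both attractive and repulsive interactions, the additional branches lie on closed loops (isolas), disconnected from the linear limit. As $\varepsilon\to0$, the farthest turning point of these loops is at chemical potential $|\mu|=K/\varepsilon+O(1)$, with an explicit constant $K$. Beyond $K/\varepsilon+C$, with $C$ independent of $\varepsilon$, there is exactly one state of the relevant nodal type. Hence no turning point escapes as $\varepsilon\to1$, and the loops can disappear only at finite chemical potential and atom number. No deep-well or weak-nonlinearity assumption is made.

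## I. Introduction

The Gross–Pitaevskii (GP) equation describes a Bose–Einstein condensate through two ingredients that experiments can control separately: the trap and the scattering length. The double well is among the simplest traps in which their competition is visible, through Josephson oscillations and self-trapping [1].

For uniform interactions, the lowest states of a symmetric double well undergo a pitchfork bifurcation, which an asymmetry of the trap unfolds into a saddle-node [2]. Few-mode descriptions of symmetry breaking have been justified at small amplitude and in the semiclassical limit [3–5]. At large amplitude, Kirr, Kevrekidis and Pelinovsky [6] and Kirr and Natarajan [7] analyzed the attractive equation with constant nonlinearity, whose positive states concentrate at critical points of the potential. The method of [7] traces branches back from the boundary of the parameter domain and, as its authors note, may miss closed loops.

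A spatially varying scattering length exerts an additional force on bright and dark solitons [8]. For semiclassical ground states, the competition between the two coefficients was studied in [9]. Sampedro [10] recently described the components of positive solutions for sign-changing coefficients on an interval. That description allows compact components, but its lower bounds concern the unbounded ones.

Wang et al. [11] combined a double well with a smooth step of height $\varepsilon$ in the nonlinearity. Using two modes and numerical continuation, they found two branches issuing from the linear limit (I and II) and a saddle-node pair (III and IV). They concluded that the pair disappears because its turning point tends to infinity as $\varepsilon\to1$.

Our aim is to determine the global fate of this pair in the full equation. The force that the step exerts on a soliton grows like $\varepsilon|\mu|$, whereas the force of the barrier is bounded. Eventually the barrier cannot hold a soliton in the left well, however small $\varepsilon$ is. Two fixed modes cannot describe this displacement within a well. We prove that it closes the additional branches into loops, we locate the threshold up to a bounded error, and we show that the escape proposed in [11] does not occur.

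Several of our tools are known. The attractive uniqueness proof adapts the Pohozaev method of Yanagida [12] and Shioji and Watanabe [13] to a nonsymmetric problem whose coefficient may change sign; for even potentials on the line, see [14]. We also use a Picone-type test as in [15], division by the ground state [16], and the Liouville transformation [17]. The construction of narrow solitons is in the spirit of [18].

Section II introduces the model, the main theorem and the basic identity. Section III proves uniqueness and the existence of a compact part of the diagram. Section IV locates the second turning point, and Section V gives our conclusions.

## II. The model and its analytical consideration

### A. Setting and main result

A *state* is a pair $(\mu,u)$, with $u\neq0$ real and in $X=\{u\in H^1(\mathbb R):xu\in L^2\}$, such that

$$Hu+\Gamma(x)u^3=\mu u,\qquad H=-\tfrac12\partial_x^2+V(x).\tag{1}$$

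Let $\sigma(x)=\frac12(1+\tanh bx)$ with $b>0$. We consider the two families of [11], principally attractive and repulsive:

$$\begin{aligned}&\text{(A)}\quad\Gamma=-(1-\varepsilon+\varepsilon\sigma),&&0<\varepsilon\le2,&&\kappa=-1,\\&\text{(R)}\quad\Gamma=1-\varepsilon\sigma,&&0<\varepsilon\le1,&&\kappa=+1.\end{aligned}$$

In both cases $\Gamma'=-\varepsilon\sigma'<0$. We put $\nu=\kappa\mu$.

The potential $V$ is smooth, even and nonnegative, with $V''\to\Omega^2>0$ at infinity. We assume that for some $a>0$,

$$V'<0\text{ on }(0,a),\qquad V'(a)=0,\qquad V''>0\text{ on }[a,\infty).$$

This includes the potential $V=\frac12\Omega^2x^2+V_0\operatorname{sech}^2(x/w)$ of [11] whenever $2V_0>\Omega^2w^2$, because $V'(x)/x$ then starts negative and has positive derivative for $x>0$. Let $\omega_0<\omega_1$ be the lowest eigenvalues of $H$, with normalized eigenfunctions $u_0,u_1$. Define

$$W=\frac{3V'}{2\sigma'},\qquad K=\max_{x\le0}W=\frac3b\max_{x\le0}V'(x)\cosh^2bx.\tag{2}$$

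The maximum is positive and is attained at a point $x_K\in(-a,0)$.

With $q=2(V-\mu)$ and $h=-2\Gamma$, Eq. (1) and its linearization become

$$u''=qu-hu^3,\qquad L_+=-\partial_x^2+q-3hu^2.\tag{3}$$

Let $\mathcal S_\varepsilon$ be the set of states of the nodal type that undergoes symmetry breaking. We single out a subset $\mathcal S_\varepsilon^+$ biased to the right.

* In case (A), $\mathcal S_\varepsilon$ consists of the positive states. The subset $\mathcal S^+_\varepsilon$ consists of those with $u(x)>u(-x)$ for all $x>0$.
* In case (R), $\mathcal S_\varepsilon$ consists of the states with exactly one zero $y$, taken positive for $x>y$. The subset $\mathcal S^+_\varepsilon$ consists of those with $y>0$.

Put $\mathcal S^-_\varepsilon=\mathcal S_\varepsilon\setminus\mathcal S^+_\varepsilon$. The *linear limit* is the point $(\omega_j,0)$, where $j=0$ in case (A) and $j=1$ in case (R).

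**Theorem.** *There are positive constants $C_0,\nu_0,\varepsilon_0$, depending only on $V$ and $b$, such that the following hold in both cases.*

*(a) For each $\nu>K/\varepsilon+C_0$, the set $\mathcal S_\varepsilon$ contains exactly one state. At this state $L_+$ is invertible and has exactly one negative eigenvalue. These states lie in $\mathcal S_\varepsilon^+$ and are connected to the linear limit.*

*(b) The set $\mathcal S^-_\varepsilon$ is a union of connected components of $\mathcal S_\varepsilon$, and it consists of finitely many closed curves and points. For every $\varepsilon_1>0$, the set of $(\varepsilon,\mu,u)$ with $\varepsilon\ge\varepsilon_1$ and $(\mu,u)\in\mathcal S^-_\varepsilon$ is compact.*

*(c) If $\varepsilon\le\varepsilon_0$, then $\mathcal S^-_\varepsilon$ contains a state for every $\nu\in[\nu_0,K/\varepsilon-C_0]$. Consequently, the farthest turning point of its closed curves is at*

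$$\mu=\kappa K/\varepsilon+O(1)\qquad(\varepsilon\to0).\tag{4}$$

*(d) There is a largest $\varepsilon_*$ for which $\mathcal S^-_{\varepsilon_*}$ is nonempty. In case (A), $\varepsilon_*<2$.*

As described in [11], branch IV continues the mirror image of the asymmetric state followed by the primary branch. It therefore lies in $\mathcal S^-_\varepsilon$, and so does branch III, which is connected to it. Independently of this identification, part (a) confines every turning point of $\mathcal S_\varepsilon$ to $\nu\le K/\varepsilon+C_0$.

Below, $c$ and $C$ are positive constants independent of $\varepsilon$ and $\nu$, unless a restricted range is specified. We use two standard facts.

First, states and elements of $\ker L_+$ decay, with their derivatives, like $e^{-cx^2}$, and their moduli are monotone for large $|x|$. All boundary terms at infinity below therefore vanish.

Second, $X$ embeds compactly in $L^2\cap L^\infty$, and $u=(H+1)^{-1}[(\mu+1)u-\Gamma u^3]$. Hence bounded sequences of states have subsequences converging in $X$. By Sturm theory, a state has $j$ zeros exactly when $\mu$ is eigenvalue number $j$ of $H+\Gamma u^2$, counting from zero. These eigenvalues are simple and continuous in $(\varepsilon,u)$. Thus the nodal type is locally constant, and a limit of states of our type is either of the same type or is the linear limit.

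### B. The effective force

For a smooth multiplier $A(x)$, set

$$J_A[u]=\tfrac12Au'^2-\tfrac12A'uu'+\left(\tfrac14A''-\tfrac12Aq\right)u^2+\tfrac14Ahu^4.$$

Differentiating and using (3) gives

$$J_A'=\left(\tfrac14A'''-A'q-\tfrac12Aq'\right)u^2+\tfrac14(3A'h+Ah')u^4.\tag{5}$$

Let $I$ be the interval on which $\kappa\Gamma>0$. It equals $\mathbb R$ if $\varepsilon\le1$, and $(x_0,\infty)$ with $x_0\le0$ if $\varepsilon>1$. On $I$ we choose $A=|h|^{-1/3}$, which removes the quartic term in (5), and write $J=J_A$. Put

$$\eta=-\frac{A'}A=\frac{\Gamma'}{3\Gamma},\qquad\rho=|\eta|=-\kappa\eta=\frac{\varepsilon\sigma'}{3|\Gamma|},\qquad\tau=\frac{\sigma''}{\sigma'}=-2b\tanh bx.$$

Using $\eta'=\eta\tau-3\eta^2$, we obtain

$$J'=AFu^2,\qquad F=2\rho(\nu-T),\qquad T=\frac{V'}{2\rho}+\kappa(V-r),\tag{6}$$

where

$$8r=\frac{\eta^3-3\eta\eta'+\eta''}{\eta}=28\eta^2-12\eta\tau+\tau^2+\tau'.$$

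The function $F$ plays the role of the force on a soliton.

**Lemma 1.** *There is $x_*$, independent of $\varepsilon$, such that $T'\ge1$ on $[x_*,\infty)$. If $\varepsilon\le1$ and $\nu>K/\varepsilon+C$, then $F$ changes sign exactly once, from positive to negative.*

*Proof.* For $\varepsilon\le1$ we have $|\Gamma|\ge\varepsilon\sigma$ in case (A) and $|\Gamma|\ge\varepsilon(1-\sigma)$ in case (R). Since $\sigma'=2b\sigma(1-\sigma)$, this gives $\rho\le2b/3$. For $\varepsilon>1$ and $x\ge1$, the bound $|\Gamma|\ge\tanh b$ shows that $\rho$ is again bounded. In these ranges $r$ and $r'$ are uniformly bounded. Moreover,

$$T'=\frac{V''-\tau V'}{2\rho}-\frac\kappa2V'-\kappa r'.\tag{7}$$

For large $x$ we have $-\tau\ge b$, so $T'\ge V'/4-C$ in both cases. This gives $x_*$, which we take larger than $1$ and $a$.

Now let $\varepsilon\le1$, and write $T=|\Gamma|W/\varepsilon+\kappa(V-r)$. On $[-a,a]$ we have $W\le K$, so $T\le K/\varepsilon+C$. On $(-\infty,-a]$ we have $W\le0$, which gives $T\le C$ in case (A). In case (R), $|\Gamma|\ge\frac12$ there, so $T\le W/2+V+C\le C$, because $W\to-\infty$ exponentially.

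It remains to consider $[a,x_*]$. If $\varepsilon$ is below a fixed small number, then $\rho\le C\varepsilon$ and (7) gives $T'>0$ there. For the remaining $\varepsilon$, we have $\rho\ge c$ and hence $T\le C$ there. Either way, $T$ crosses each level above $K/\varepsilon+C$ exactly once. ∎

## III. Global bifurcation results

### A. Attractive interactions

**Lemma 2.** *If $\nu>K/\varepsilon+C$, every positive state satisfies $J>0$ on $I$.*

*Proof.* For $\varepsilon\le1$, Lemma 1 shows that $J$ first increases and then decreases, and $J(\pm\infty)=0$.

Let $\varepsilon>1$. On $[x_*,\infty)$, $J$ either decreases to zero or first increases and then decreases to zero. It therefore suffices to prove $J(y)>0$ for $x_0<y\le x_*$. On $I$ we have

$$3\eta>\sigma'/\sigma=2b(1-\sigma)>\tau.$$

Hence $\eta'<0$, and $\eta_0:=\eta(y)\ge c$.

Suppose first that $\eta_0^2>2q(y)$, so that $\eta_0^2>4\nu$. Completing a square at $y$ gives

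$$\frac J{Au^2}=\frac12\Big(\frac{u'}u+\frac\eta2\Big)^2+\frac78\eta^2-\frac14\eta\tau-\frac q2+\frac14hu^2\ge\frac58\eta_0^2-\frac b2\eta_0,$$

which is positive for large $\nu$.

Suppose next that $\eta_0^2\le2q(y)$. Apply (5) on $(-\infty,y]$ with the multiplier $\tilde A=A(y)e^{-\eta_0(x-y)}$:

$$J_{\tilde A}'=\tilde A\left[\eta_0\left(q-\tfrac14\eta_0^2\right)-V'\right]u^2+\tfrac14\tilde A(h'-3\eta_0h)u^4.$$

The last term is nonnegative. This is clear where $h\le0$, and where $h>0$ it follows from $\eta\ge\eta_0$. For $x\le y\le x_*$ we have $q(x)\ge q(y)-C$ and $V'(x)\le C$. The square bracket is therefore at least $c(\nu-C)-C$, which is positive for large $\nu$. Thus $J_{\tilde A}(y)>0$, and

$$J(y)=J_{\tilde A}(y)-\tfrac14\eta'Au^2>0.\qquad∎$$

**Lemma 3.** *If $\nu>K/\varepsilon+C$, there is exactly one positive state. At this state $L_+$ is invertible and has exactly one negative eigenvalue.*

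*Proof.* Minimize $\int(u'^2+qu^2)$ subject to $\int hu^4=1$. By compactness, a multiple of a minimizer is a positive state $u$. At this state $L_+$ is nonnegative on a subspace of codimension one, and $\langle L_+u,u\rangle<0$. It remains to exclude a second positive state $v$ and a nonzero $\phi\in\ker L_+$. We treat both at once.

Put $\zeta=v/u-1$ in the first case and $\zeta=\phi/u$ in the second. Then

$$(u^2\zeta')'=-hu^4m\zeta,\qquad m=(1+\zeta)(2+\zeta)\ \text{ or }\ m=2,\tag{8}$$

respectively. In both cases $m>0$.

Regard (8) as a linear equation. The coefficient $hu^2m$ equals $hv(u+v)$ or $2hu^2$, so it has Gaussian decay. Since $u$ is eventually decreasing, the integrated form of (8) is a Volterra equation with a solution tending to $1$ at $+\infty$. Solutions for which $u\zeta$ decays form a one-dimensional space, so our $\zeta$ has a finite nonzero limit at $+\infty$. The same holds at $-\infty$. Exchanging $u$ and $v$, or changing the sign of $\phi$, we may assume $\zeta(+\infty)>0$.

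On $I$ define

$$Z=(1+\zeta)^2J[u]-J[v]\qquad\text{or}\qquad Z=2\zeta J[u]-DJ[u]\phi,$$

where $DJ$ is the derivative of $J$ with respect to $(u,u')$. By (6), $Z'=2(1+\zeta)\zeta'J[u]$ or $Z'=2\zeta'J[u]$. By Lemma 2, $Z'$ has the sign of $\zeta'$. At a zero of $\zeta'$ the quadratic terms cancel, leaving

$$Z=-\tfrac14Ahu^4(1+\zeta)m\zeta\qquad\text{or}\qquad Z=-\tfrac12Ahu^4\zeta.\tag{9}$$

For large $x$ we have $u^2\zeta'=\int_x^\infty hu^4m\zeta>0$. Suppose that $\zeta'$ has a zero in $I$, and let $t$ be the largest. Since $Z$ increases on $(t,\infty)$ to the limit zero, $Z(t)<0$. By (9), $\zeta(t)>0$, so $\zeta>0$ on $[t,\infty)$. The same integral formula now gives $\zeta'(t)>0$, a contradiction. Hence $\zeta'>0$ on $I$.

If $I=\mathbb R$, then $Z$ is strictly increasing with $Z(\pm\infty)=0$, which is impossible.

If $I=(x_0,\infty)$, then for $x\le x_0$,

$$u^2\zeta\zeta'=\int_{-\infty}^x\left(u^2\zeta'^2+|h|u^4m\zeta^2\right)>0.$$

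Since $\zeta'(x_0)\ge0$, it follows that $\zeta$ is increasing on $\mathbb R$ with $\zeta(-\infty)>0$. Multiply (8) by $1/(m\zeta)$, which is a decreasing function of $\zeta$, and integrate by parts. The result is $\int hu^4<0$. This contradicts $\int hu^4=\int(u'^2+qu^2)>0$. ∎

**Lemma 4.** *Every positive state has $\mu<\omega_1$. Positive states are uniformly bounded in $X$ when $\varepsilon\ge\varepsilon_1$ and $\mu$ is bounded.*

*Proof.* Take $u_1>0$ on $(0,\infty)$, where also $h>0$. Testing (3) with $u_1$ on this half-line gives

$$2(\omega_1-\mu)\int_0^\infty uu_1=u(0)u_1'(0)+\int_0^\infty hu^3u_1>0.$$

For the bound, note that $h\ge c$ on $[\frac12,\infty)$. For $n\ge1$, let $\chi$ be a translate of a fixed cutoff, equal to one on $[n,n+1]$ and supported in $[n-\frac12,n+\frac32]$. Testing (3) with $\chi^3$ gives $\int u^3\chi^3\le Cn^2\int u\chi$, so $\int u^3\chi^3\le Cn^3$ by Hölder's inequality. Equation (3) then bounds $\int_n^{n+1}|u''|$ by $Cn^3$. Hence $u+|u'|\le Cx^3$ for $x\ge1$.

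The function $e=u'^2-qu^2+\frac12hu^4$ satisfies

$$e'=-2V'u^2+\tfrac12h'u^4.$$

Since $h'$ decays exponentially, there is a fixed $x_1\ge1$ such that $V'\ge1$ and $h'u^2\le2V'$ for $x\ge x_1$. Then $-e'\ge u^2$ on $[x_1,\infty)$, and $e'\ge u^2$ on $(-\infty,-x_1]$. On $[-x_1,x_1]$ we have $h'\ge c$, so $e'\ge u^2-C$. Integrating gives $\|u\|_2^2\le2e(x_1)+C\le C$. Finally,

$$\int(u'^2+2Vu^2)\le C+C\|u\|_4^4\le C+C\|u\|_2^3\|u'\|_2,$$

which bounds $u$ in $X$. ∎

The next lemma separates the additional branches from the primary one. Write $\check u(x)=u(-x)$ and $\check h(x)=h(-x)$. Let $\lambda$ be the lowest Dirichlet eigenvalue on $(0,\infty)$ of

$$M=-\partial_x^2+q-\check h\,(u^2+u\check u+\check u^2).$$

**Lemma 5.** *The continuous function $\lambda$ never vanishes on $\mathcal S_\varepsilon$, and it is positive exactly on $\mathcal S^+_\varepsilon$. States near the linear limit lie in $\mathcal S^+_\varepsilon$, uniformly in $\varepsilon$. Moreover, $\mathcal S^-_2$ is empty.*

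*Proof.* The difference $d=u-\check u$ satisfies $d(0)=0$ and $Md=(h-\check h)u^3>0$ on $(0,\infty)$. Testing with the positive eigenfunction $\varphi$ of $M$ gives $\lambda\int d\varphi>0$. Thus $\lambda\ne0$, and $d>0$ implies $\lambda>0$. The converse is the maximum principle.

Near the linear limit, $\lambda$ is close to $2(\omega_1-\omega_0)>0$. If $\varepsilon=2$, then $\check h<0$ on $(0,\infty)$, so $\lambda\ge2(\omega_1-\mu)>0$ by Lemma 4. ∎

### B. Repulsive interactions

Here $h<0$, and we use the standard theory of the logistic equation (see [19]; confinement supplies the compactness needed on unbounded intervals). On the line or on a half-line, a positive solution with zero boundary data exists exactly when $\mu$ exceeds the lowest Dirichlet eigenvalue of $H$, and it tends to zero at that threshold. It is unique and dominates compactly supported subsolutions. It increases strictly when the interval is enlarged or $\Gamma$ is lowered. Its Dirichlet linearization is positive definite.

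A one-node state has $\mu>\omega_1$. For such $\mu$, positive solutions $u_\pm$ exist on both $(y,\infty)$ and $(-\infty,y)$ exactly when $y$ lies in some interval $(-Y,Y)$. Let $p_\pm(y)=|u_\pm'(y)|$ and $D=p_+-p_-$. The function $D$ is $C^1$ by the implicit function theorem, and its zeros correspond exactly to the one-node states.

Since $\Gamma(x)<\Gamma(-x)$ for $x>0$, comparison and Hopf's lemma give $D(0)>0$. In particular, **the node of a state never lies at the origin**. Also $D<0$ near $Y$, where $p_+\to0$.

**Lemma 6.** *Fix $\mu>\omega_1$, and suppose that the quadratic form of $L_+$ takes a negative value at every one-node state. Then there is exactly one such state. Its node is positive, and $L_+$ is invertible with exactly one negative eigenvalue.*

*Proof.* Let $u(x;y)$ equal $u_+$ for $x>y$ and $-u_-$ for $x<y$. At a zero $y$ of $D$, put $p=p_\pm(y)$ and $\phi=-\partial_yu$. Then $\phi(y\pm)=p$, and $L_+\phi=0$ away from $y$. Since $u''(y)=0$, we have $p_\pm'=-\phi'(y\pm)$. Integration by parts shows that the form of $L_+$ takes the value $pD'(y)$ at $\phi$.

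Any $\psi\in X$ can be written as $\alpha\phi+\psi_0$ with $\psi_0(y)=0$, and then

$$\langle L_+\psi,\psi\rangle=\alpha^2pD'(y)+\langle L_+\psi_0,\psi_0\rangle.$$

The last form is positive definite. The hypothesis therefore forces $D'(y)<0$, which also gives the spectral assertions. Since every zero of $D$ is a downward crossing, there is at most one. There is one in $(0,Y)$. ∎

**Lemma 7.** *The hypothesis of Lemma 6 holds for $\nu>K/\varepsilon+C$.*

*Proof.* Let $U$ be the positive solution on $\mathbb R$, and put $k=|h|U^6$. We first show that $k$ increases and then decreases. Set

$$z=AU'-\tfrac12A'U=A^{3/2}(k^{1/6})'.$$

Direct differentiation gives $L_+^Uz=2AFU$, where $L^U_+$ is the positive definite linearization at $U$. Test this equation with $z$ on each component of $\{z\ne0\}$. Each positive component must meet $\{F>0\}$, and each negative component must meet $\{F<0\}$. By Lemma 1, no negative component lies to the left of a positive one. This proves the claim about $k$.

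Write a one-node state as $u=Uf$. Then $|f|<1$ by comparison, and

$$(U^2f')'+|h|U^4f(1-f^2)=0.\tag{10}$$

The quantity $\mathcal E=\frac12(U^2f')^2-\frac14k(1-f^2)^2$ vanishes at $\pm\infty$ and satisfies $\mathcal E'=-\frac14k'(1-f^2)^2$. Hence $\mathcal E\le0$ and $\mathcal E\not\equiv0$.

Take $\psi=U(1-f^2)$, which lies in $X$ because $Uf'=u'-fU'$. Then

$$\langle L_+\psi,\psi\rangle=\int\left[4U^2f^2f'^2-|h|U^4(1-3f^2)(1-f^2)^2\right].$$

Testing (10) with $2f(1-f^2)$ gives

$$0=\int\left[2U^2(1-3f^2)f'^2-2|h|U^4f^2(1-f^2)^2\right].$$

Adding the two identities, we find

$$\langle L_+\psi,\psi\rangle=4\int\frac{(1-f^2)\,\mathcal E}{U^2}<0.\qquad∎$$

We also need bounds and control near the linear limit. For bounded $\mu$, we have $q\ge c(1+x^2)$ outside a fixed interval, and $|h|\ge c$ on that interval. The identity $\int(u'^2+qu^2+|h|u^4)=0$ therefore bounds all states in $X$, uniformly in $\varepsilon\le1$.

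By compactness, all one-node states with $\mu$ near $\omega_1$ are small, uniformly in $\varepsilon\ge\varepsilon_1$. For them,

$$\langle L_+u_0,u_0\rangle=2(\omega_0-\mu)+O(\|u\|_\infty^2)<0.$$

By Lemma 6 they lie in $\mathcal S_\varepsilon^+$.

### C. Closed loops: proof of (a) and (b)

In both cases we now have a continuous, nowhere vanishing function of the state and of $\varepsilon$, namely $\lambda$ or the node $y$, which is positive exactly on $\mathcal S^+_\varepsilon$. Hence $\mathcal S^\pm_\varepsilon$ are both open and closed in $\mathcal S_\varepsilon$. States near the linear limit lie in $\mathcal S^+_\varepsilon$.

Rabinowitz's theorem [20] states that the continuum bifurcating from a simple eigenvalue is either unbounded or returns to $u=0$ at another eigenvalue. Preservation of the nodal type excludes the second alternative. By our bounds, the continuum from the linear limit therefore reaches arbitrarily large $\nu$. Up to the sign of $u$, it lies in $\mathcal S^+_\varepsilon$. Together with Lemmas 3, 6 and 7, this proves (a).

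It follows that $\nu\le K/\varepsilon+C_0$ on $\mathcal S^-_\varepsilon$. For $\varepsilon\ge\varepsilon_1$, these states are therefore bounded in $\mathbb R\times X$. They stay away from the linear limit, and the defining sign is preserved under limits. This proves the compactness in (b).

Equation (1) is polynomial in $(\mu,u)$, and $\dim\ker L_+\le1$. Where $L_+$ is invertible, the solution set is a curve. At any other state, Lyapunov–Schmidt reduction identifies it locally with the zero set of a real-analytic function of $\mu$ and one further variable.

By the identity theorem, the states near which this function vanishes identically form an open and closed subset of $\mathcal S^-_\varepsilon$. This subset is compact, yet $\mu$ cannot attain a maximum on it, so it is empty.

The zero set of a nontrivial real-analytic function of two variables is locally a point or an even number of half-arcs issuing from a point [21]; see [10] for its use in a related problem. Thus $\mathcal S_\varepsilon^-$ is a finite graph whose vertices have even degree. Such a graph is a finite union of closed curves and points, which completes (b).

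## IV. The second turning point

We now prove (c). Let $\varepsilon$ be small, and let $\nu$ be large with $\nu\le K/\varepsilon$. Then $|\Gamma|=1+O(\varepsilon)$, and (6) gives, uniformly on $\mathbb R$,

$$F=\tfrac23\varepsilon\nu\sigma'-V'+O(\varepsilon).\tag{11}$$

Put $y_1=-a-1$, where $V'<0$. The function $\frac23K\sigma'-V'$ vanishes to second order at $x_K$ and grows at most linearly. Since $\varepsilon\le K/\nu$, we obtain for all $x$

$$F(x)\ge c-C(x-y_1)^2,\qquad F(x)\le-c(K-\varepsilon\nu)+C(x-x_K)^2+C/\nu.\tag{12}$$

**Lemma 8.** *There is a continuous function $\Delta$ on $[y_1,x_K]$, each of whose zeros yields a state in $\mathcal S^-_\varepsilon$, such that*

$$\Delta(y)=\sqrt\nu\int F\varrho_y\,dx+O(1/\nu).\tag{13}$$

*Here $0\le\varrho_y\le Ce^{-c\sqrt\nu|x-y|}$, and $\varrho_y\ge c$ for $|x-y|\le c/\sqrt\nu$.*

*Proof.* Set $ds=dx/A$ and $u=A^{1/2}v$. Then

$$v_{ss}=Pv+\kappa v^3,\qquad P=A^2q-\tfrac12AA''+\tfrac14A'^2,\qquad P_x=-2A^2F.$$

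We have $A=2^{-1/3}+O(\varepsilon)$ and $P=2A^2V-2^{1/3}\kappa\nu+O(1)$. Also $|P_s|\le C(1+|x|)$, and $P_{ss}$ is uniformly bounded on bounded sets. Write $t=|s-s(y)|$.

*Case (A).* We construct a half-soliton on each side of $y$. Put $\xi=\sqrt{P(y)}\,t$ and $v=\sqrt{P(y)}\,g(\xi)$. We seek a decaying solution of

$$-g''+(1+\delta)g=g^3,\qquad g'(0)=0,$$

where $\delta=P/P(y)-1$ satisfies $\delta\ge-C/\nu$ and $|\delta|\le C\nu^{-3/2}(1+\xi^2)$.

Let $\mathcal B$ be the space of continuous functions on $[0,\infty)$ with norm $\sup e^{\xi/2}|g|$. Let $G_\delta$ be the Neumann Green operator of $-\partial_\xi^2+1+\delta$. The maximum principle shows that $G_\delta$ is uniformly bounded on $\mathcal B$, and that $|G_\delta f|\le Ce^{-3\xi/4}$ whenever $|f|\le e^{-3\xi/2}$. For such $f$, the resolvent identity gives

$$\|(G_\delta-G_{\tilde\delta})f\|_{\mathcal B}\le C\sup e^{-\xi/4}|\delta-\tilde\delta|.$$

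Hence the map $g\mapsto G_\delta(\max(g,0)^3)$ and its derivative depend continuously on $\delta$ in this weighted norm.

At $\delta=0$ the map has the fixed point $g_0=\sqrt2\operatorname{sech}\xi$. The operator $1-3G_0g_0^2$ is a compact perturbation of the identity. It is injective, because the decaying solution $g_0'$ of the linearized equation violates the Neumann condition. The implicit function theorem gives positive solutions on both sides, close to $g_0$ in $\mathcal B$ and continuous in $y$.

The energy $E=\frac12v_s^2-\frac12Pv^2+\frac14v^4$ satisfies $E_x=A^2Fv^2$. Thus

$$\Delta(y):=\nu^{-1/2}[E(y-)-E(y+)]$$

has the form (13), with $\varrho_y=A^2v^2/\nu$. At $y$, both halves have $v_s=0$ and $v^2>P$, and in that range $E$ is strictly increasing in $v$. So if $\Delta(y)=0$, the halves join into a positive state. Its value at $y<0$ is of order $\sqrt\nu$, while its value at $-y$ is exponentially small. It therefore lies in $\mathcal S^-_\varepsilon$.

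*Case (R).* Use the half-line solutions of Section III B, and put $Q=-P$. On each side, the maximum principle gives $v^2\le\max Q\le C\nu$. The equation then gives $|v_s|\le C\nu$ for $t\le2$.

For $t\le3$ we have $Q\ge c\nu$. Sine arches of length $\ell=C/\sqrt\nu$ and height $c\sqrt\nu$ are therefore subsolutions in this range. Translating them shows that $|v|\ge c\sqrt\nu$ for $\ell/2\le t\le2$.

The difference $\theta=|v|-\sqrt Q$ satisfies

$$-\theta_{tt}+|v|\big(|v|+\sqrt Q\big)\theta=(\sqrt Q)_{tt}=O(\nu^{-1/2}).$$

The coefficient of $\theta$ is at least $c\nu$ on $[\ell/2,2]$, and also wherever $\theta>0$ in $[0,2]$. Moreover $\theta(0)<0$. Comparison with constants and exponentials yields

$$-C/\nu\le Q-v^2\le C/\nu+C\nu e^{-c\sqrt\nu\,t}\qquad(0\le t\le1).\tag{14}$$

The bound on $v_s$ gives $Q-v^2\ge c\nu$ for $t\le c/\sqrt\nu$.

By (14) and the mean value theorem, each side contains a point with $t\in[\frac12,1]$ at which $|v_s|\le C\nu^{-1/2}$. At these two points,

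$$E:=\tfrac12v_s^2-\tfrac14(Q-v^2)^2=O(1/\nu).$$

Since $E_x=-A^2F(Q-v^2)$, integration from these points to the node gives

$$\tfrac12A(y)(p_+^2-p_-^2)=E(y+)-E(y-)=\int A^2F(Q-v^2)\,dx+O(1/\nu),$$

where the integral is taken between the two points. Define $\Delta$ as $\nu^{-1/2}$ times the left side. By (14), it has the form (13), with $\varrho_y=A^2\nu^{-1}\max(Q-v^2-C/\nu,0)$ between the two points and $\varrho_y=0$ elsewhere. A zero of $\Delta$ is a zero of $D$, and so gives a state with negative node. ∎

Inserting (12) into (13), we find

$$\Delta(y_1)\ge c-C/\nu,\qquad\Delta(x_K)\le-c(K-\varepsilon\nu)+C/\nu.$$

Thus $\Delta$ changes sign as soon as $\nu$ and $\nu(K-\varepsilon\nu)$ are large enough. For $\nu_0\le\nu\le K/\varepsilon-C_0$, distinguishing $\varepsilon\nu\le K/2$ from $\varepsilon\nu>K/2$ gives

$$\nu(K-\varepsilon\nu)\ge\tfrac K2\min(\nu_0,C_0).$$

Choosing $\nu_0$ and $C_0$ large proves the existence assertion in (c). Only finitely many of these states can be isolated points, so the closed curves reach $\nu\ge K/\varepsilon-C_0$. Together with (a), this proves (4).

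Finally, (c) and the compactness in (b) show that $\varepsilon_*$ exists. Lemma 5 gives $\varepsilon_*<2$ in case (A). This proves (d) and completes the proof of the theorem. ∎

## V. Conclusions and outlook

We have shown that a step in the scattering length, however small, closes the additional branches of the double-well problem into bounded loops. The same constant $K$, given by (2), governs their extent for bright and for dark solitons. By (11), it expresses a balance between the force of the step and the largest opposing force of the barrier.

For the parameters of [11] ($\Omega=0.1$, $V_0=1$, $w=0.5$, $b=1$), the barrier's contribution to $W$ on $x<0$ is $6(1+\gamma)\sqrt{\gamma^2-1}/\gamma^3$, with $\gamma=\cosh2x$. It is largest at $\gamma=(\sqrt{13}-1)/2$, and the parabolic term changes the maximum by about $0.01$. Hence $K\approx5.2$. At $\varepsilon=0.25$, the leading term of (4) is about $-21$ in the attractive case, far from the first turning point $\mu=0.114$ reported in [11]. The two-mode description can thus be accurate near that first point while missing the global structure. Observing the second turning point within the quasi-one-dimensional regime would require a gentler barrier, which lowers $K$.

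The theorem also corrects the proposed mechanism of disappearance. All turning points of $\mathcal S_\varepsilon$ remain in a bounded range of $\mu$ as $\varepsilon\to1$. In the attractive family, the last additional states occur at some $\varepsilon_*<2$, with finite chemical potential and atom number. In the repulsive family, they either vanish in the same way at some $\varepsilon_*<1$ or are still present at $\varepsilon=1$.

We have not determined the value of $\varepsilon_*$, the number of loops, or whether the loop through branches III and IV is the one that extends farthest. Dynamical stability along the loops, uniqueness within $\mathcal S_\varepsilon^+$ at moderate $\mu$, and the repulsive family with $\varepsilon>1$ are also left for future work.

## References

[1] M. Albiez et al., Phys. Rev. Lett. **95**, 010402 (2005).

[2] G. Theocharis, P. G. Kevrekidis, D. J. Frantzeskakis and P. Schmelcher, Phys. Rev. E **74**, 056608 (2006).

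[3] E. Kirr, P. G. Kevrekidis, E. Shlizerman and M. I. Weinstein, SIAM J. Math. Anal. **40**, 566 (2008).

[4] R. Fukuizumi and A. Sacchetti, arXiv:1104.1511.

[5] M. Curran, R. Marangell, J. L. Marzuola, Y. Muda and H. Susanto, arXiv:2612.01005.

[6] E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).

[7] E. Kirr and V. Natarajan, arXiv:1811.05716.

[8] G. Theocharis, P. Schmelcher, P. G. Kevrekidis and D. J. Frantzeskakis, Phys. Rev. A **72**, 033614 (2005).

[9] X. Wang and B. Zeng, SIAM J. Math. Anal. **28**, 633 (1997).

[10] J. C. Sampedro, arXiv:2611.29550.

[11] C. Wang, P. G. Kevrekidis, N. Whitaker, D. J. Frantzeskakis, P. Schmelcher and S. Middelkamp, arXiv:0811.1314.

[12] E. Yanagida, Arch. Ration. Mech. Anal. **115**, 257 (1991).

[13] N. Shioji and K. Watanabe, J. Differential Equations **255**, 4448 (2013); Calc. Var. Partial Differential Equations **55**, 32 (2016).

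[14] N. Fukaya, M. Ikeda and H. Kikuchi, arXiv:2509.23016.

[15] H. Berestycki, I. Capuzzo-Dolcetta and L. Nirenberg, NoDEA **2**, 553 (1995).

[16] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[17] J. Belmonte-Beitia, V. M. Pérez-García, V. Vekslerchik and P. J. Torres, Phys. Rev. Lett. **98**, 064102 (2007).

[18] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986).

[19] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[20] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[21] D. Sullivan, in *Proceedings of Liverpool Singularities Symposium I*, Lecture Notes in Math. **192** (Springer, 1971), p. 165.
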